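\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\tT}{\widetilde{\mathcal{T}}}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Prf}{\noindent{\bf Proof}}
\newcommand{\hf}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
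\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Moduli stacks of bundles]{Moduli stacks of bundles over rational surfaces and curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a simply laced group $G$, Leung and Zhang matched flat $G$ bundles over a complex elliptic curve with rational surfaces containing that curve. We lift this correspondence to an isomorphism of stacks, for every Weierstrass curve over every base scheme: restriction identifies $ADE$ surfaces carrying a tautological bundle with regular semistable $G$ bundles. Every family of semistable bundles, regular or not, determines a family of surfaces, and these are singular exactly over the discriminant. For del Pezzo surfaces, restriction remains an open immersion when the anti-canonical curve is reducible, is non-reduced, or meets the singular points.
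\end{abstract}

\maketitle

\section*{Introduction}

Let $\Sigma$ be a complex elliptic curve, and let $G$ be a simple, simply connected and simply laced group with root lattice $\Lambda$ and Weyl group $W$. The variety $(\Lambda\otimes\Sigma)/W$ parametrizes flat bundles over $\Sigma$ for the compact form of $G$. When $G=E_n$, it also parametrizes del Pezzo surfaces of degree $9-n$ with anti-canonical curve $\Sigma$. This goes back to Looijenga and Pinkham, and it enters the duality between $F$-theory and the heterotic string \cite{Donagi}\cite{FMW}. Leung and Zhang \cite{LZ} added the types $A$ and $D$. Their main theorem embeds a moduli space of smooth surfaces in $(\Lambda\otimes\Sigma)/W$, and extends the embedding to a bijection by admitting $(-2)$ curves. The argument concerns complex points, involves the choice of a torsion point, and identifies boundary surfaces with equal periods by definition. Whether the boundary is the discriminant is left open there in types $A$ and $D$.

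More is known about the bundles behind this bijection. Friedman and Morgan \cite{FM} constructed a tautological bundle on each complex del Pezzo surface with rational double points. They showed that its restriction to a smooth anti-canonical curve is regular, and they asked about families and about curves through the singular points. See also \cite{CL}. Aker \cite{Aker} showed that on a given del Pezzo fibration these bundles are governed by the cohomology of an abelian sheaf. Derenthal and Hoffmann \cite{DH} constructed them over discrete valuation rings. They proved uniqueness and rigidity in very good characteristic, and found that rigidity can fail in characteristic $2$. Donagi and Wijnholt \cite{DW} gave a construction in families from spectral data, worked out in type $A$. In another direction, Grojnowski and Shepherd-Barron \cite{GSB} found marked del Pezzo surfaces in the elliptic Grothendieck-Springer resolution, which Davis \cite{Davis} extended over the whole stack of bundles.

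In this paper the surface, the curve and the bundle all vary, and we prove that the correspondence is an isomorphism of stacks over $\bbZ$. No prime is excluded, and the curve may be singular. The contents are as follows.

\medskip
In Section 1 we define $ADE$ surfaces $X$ with rational double points. They are birational to $\bbP^2$ by a morphism in type $A$, conic bundles in type $D$, and del Pezzo surfaces in type $E$. Let $C$ be the pull-back of $\calO(1)$ in the first two cases, and $C=0$ in the third. Given a Weierstrass curve $\Sigma$ with origin $0$, let $\calS_G$ be the stack of such surfaces with an anti-canonical embedding of $\Sigma$ in the smooth locus, such that $K_X|_\Sigma$ and $C|_\Sigma$ are multiples of $(0)$.

In Section 2 we study tautological bundles $\Xi$ over $X$. Their structure group is a reductive group $\hG$ with derived group $G$. A fixed central twist of $\Xi|_\Sigma$ reduces to $G$. Let $\calT_G$ be the stack of surfaces in $\calS_G$ with a tautological bundle and such a reduction.

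In Section 3 we turn to bundles over $\Sigma$. A $G$ bundle is {\it semistable} if it has a Borel reduction of degree zero. For smooth $\Sigma$ this is the usual notion \cite{Fr}, and for singular $\Sigma$ it means triviality on the normalization, as in \cite{FGL}. A semistable bundle is {\it regular} if the dimension of its automorphism group is the rank of $G$.

In Section 4 we prove our main result.

\begin{theorem}\label{main}
Let $\Sigma\to Y$ be a Weierstrass curve over any scheme. Let $G$ be a split, simple, simply connected and simply laced group of rank $r$.\par
(i) Restriction to $\Sigma$ is an isomorphism of stacks $\calT_G\cong\Bun_G^{reg}(\Sigma)$.\par
(ii) The stack $\calS_G$ is smooth over $Y$ of relative dimension $r$. The resulting morphism $\Bun_G^{reg}(\Sigma)\to\calS_G$ is a gerbe, banded by a flat, affine, commutative group scheme of relative dimension $r$.\par
(iii) This morphism extends to $\Bun_G^{ss}(\Sigma)\to\calS_G$, compatibly with base change. If a bundle has a degree zero Borel reduction of class $t\in\Lambda\otimes\Pic^0\Sigma$, then the singularities of its surface have the type of the root system $\{\alpha\ |\ \alpha(t)=0\}$. In particular, the surface is smooth exactly off the discriminant.\par
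(iv) If $G=SL_2$, assume that no fiber of $\Sigma$ is cuspidal of characteristic $2$. Then $(\Lambda\otimes\Pic^0_{\Sigma/Y})/W$ is the coarse moduli scheme of $\calS_G$.
\end{theorem}

For a complex elliptic curve, (iv) is the correspondence of \cite{LZ}, now with no auxiliary choice and with a boundary consisting of isomorphism classes. Remark~\ref{discriminant} answers the question about the discriminant. To our knowledge (i) is new even over $\mathbb{C}$. In type $E$ over $\mathbb{C}$, the gerbe structure of $\calT_G\to\calS_G$ is essentially Aker's result; its model is the gerbe of regular Higgs bundles \cite{DG}. Part (ii) includes the uniqueness of the tautological bundle over an algebraically closed field of any characteristic.

In Section 5 we remove all conditions on the curve in type $E$.

\begin{theorem}\label{anycurve}
Consider the stack over $\bbZ$ of triples $(X,\Sigma,\Xi)$, where $X$ is a del Pezzo surface of degree $d\leq5$ with at worst rational double points, $\Sigma$ is any member of $|-K_X|$, and $\Xi$ is tautological. Then $(X,\Sigma,\Xi)\mapsto(\Sigma,\Xi|_\Sigma)$ is an open immersion into the stack of projective curves with a $\hG$ bundle.
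\end{theorem}

Thus $X$, with its automorphisms and deformations relative to $\Sigma$, can be recovered from a bundle over any one anti-canonical curve. We do not describe the image in Theorem~\ref{anycurve} beyond the part given by Theorem~\ref{main}.

\begin{notation}{\rm
The letter $k$ denotes an algebraically closed field of any characteristic. A {\it Weierstrass curve} is a flat, proper, finitely presented family of geometrically integral curves of arithmetic genus one, with a section $0$ in the smooth locus. Locally it is pulled back from the universal Weierstrass equation over $Y_0=\Spec\bbZ[a_1,a_2,a_3,a_4,a_6]$. Conditions on families are imposed on geometric fibers.}
\end{notation}

\section{Singular rational surfaces of $ADE$-type}

\subsection{}
We consider the types $A_{n-1}$ $(n\geq2)$, $D_n$ $(n\geq3)$ and $E_n$ $(4\leq n\leq8)$. Let $N$ be the lattice with orthogonal basis $h,l_1,\cdots,l_n$, together with $l_0$ in type $D$, where $h^2=1$ and $l_i^2=-1$. Let $\rho$ be its rank. Put $K=-3h+\sum l_i$, and put $C=h$, $h-l_0$, $0$ in types $A$, $D$, $E$ respectively.

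We use the following standard facts \cite{Demazure}\cite[Section 1]{LZ}. The lattice $\Lambda=\langle K,C\rangle^\perp$ is negative definite, and its vectors of square $-2$ form a root system $R$ of the given type which spans it. The simple roots are the $l_i-l_{i+1}$ for $1\leq i<n$, together with $h-l_0-l_1-l_2$ in type $D$ and $h-l_1-l_2-l_3$ in type $E$. A positive root is either $l_i-l_j$ with $1\leq i<j$, or $ah-\sum b_il_i$ with $a>0$ and all $b_i\geq0$. The Weyl group $W$ consists of all isometries of $N$ fixing $K$ and $C$, and it is transitive on $R$.

\begin{definition}
An $ADE$ surface over $k$ is a projective rational surface $X$ with at worst rational double points, together with a line bundle $C$, such that $K_X^2=K^2$, the class $-K_X+aC$ is ample for $a\gg0$, and\par
(A) $C$ is the pull-back of $\calO(1)$ by a birational morphism $X\to\bbP^2$; or\par
(D) $C$ is the fiber class of a morphism $X\to\bbP^1$ with general fiber $\bbP^1$; or\par
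(E) $C$ is trivial.\par
\noindent A good curve is an integral member of $|-K_X|$ lying in the smooth locus.
\end{definition}

Let $p:S\to X$ be the minimal resolution. Its {\it exceptional curves} are exactly the curves orthogonal to $K_S$ and $C$. A {\it marking} is an isometry $\mu:N\to\Pic S$ which takes $K$ to $K_S$ and $C$ to $C$, and under which no negative root is effective. We write $L_\lambda$ for the line bundle of class $\mu(\lambda)$. By the next lemma, markings play the role of the $G$-configurations of \cite{LZ}.

\begin{lemma}\label{blowdown}
An $ADE$ surface with a good curve $\Sigma$ has a marking. Every marking presents $S$ as an iterated blow-up of $\bbP^2$ at smooth points of the plane cubic $\Sigma$ and its strict transforms, with total exceptional classes $l_i$ in increasing order.
\end{lemma}

\Prf. Blow $S$ down to $\bbP^2$ in types $A$ and $E$ (see \cite{Demazure} for the latter). In type $D$, blow down in the fibers to a surface $\bbF_m$, choosing the last contraction so that $m$ is odd. This gives an isometry respecting $K$ and $C$. Compose it with an element of $W$ so that a general ample class is positive on $R^+$. The result is a marking.

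Now fix a marking, and suppose that $l_n,\cdots,l_{j+1}$ have been contracted, with $j\geq1$. On the contracted surface put $H=C$ in types $A$, $D$, and $H=\Sigma$ in type $E$. This class is nef, and it is negative on $-\Sigma-l_j$. So $l_j$ is effective by Riemann-Roch. Its components are orthogonal to $C$. They meet $\Sigma$ non-negatively, since either $\Sigma\cdot C>0$ or $\Sigma$ is nef. Hence $l_j=D+Z$, where $D$ is integral with $\Sigma\cdot D=1$, and the components of $Z$ have classes in $\Lambda$. By adjunction these classes are roots. They are positive and orthogonal to $l_{j+1},\cdots,l_n$, so $l_j\cdot Z\geq0$. If $Z\neq0$, then $D^2=-1-2l_j\cdot Z+Z^2\leq-3$, contradicting adjunction. So $l_j$ is a $(-1)$ curve meeting $\Sigma$ once, and we contract it.

In types $A$ and $E$ we arrive at $\bbP^2$. In type $D$ we arrive at $\bbF_m$ with $m$ odd. Its negative section has intersection number $2-m\geq0$ with $\Sigma$. So $m=1$, and this section is $l_0$. \hf

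\subsection{}
Let $\Sigma\to Y$ be a Weierstrass curve. Put $\delta(\lambda)=-K\cdot\lambda$, and let $\calP$ be the $Y$-scheme of homomorphisms
$$t:N\to\Pic_{\Sigma/Y},\qquad \deg t(\lambda)=\delta(\lambda).$$
It is smooth, with irreducible fibers of dimension $\rho$, and $W$ acts on it. A root $\alpha$ is primitive in $N$, so $D_\alpha=\{t(\alpha)=0\}$ is a divisor smooth over $Y$.

Given $t$, embed $\Sigma$ as a plane cubic by $t(h)$. Write $t(l_i)=\calO(x_i)$, and blow up the sections $x_i$ successively on the strict transforms of $\Sigma$. We obtain a smooth family $S_t$ with anti-canonical curve $\Sigma$ and with $L_\lambda|_\Sigma=t(\lambda)$. No negative root is effective on a fiber, since it has negative degree on an ample class $ah-\sum b_il_i$ with $a\gg b_i\gg b_{i+1}>0$. For $t\in\calP(k)$ put
$$\Phi=\Phi_t=\{\alpha\in R\ |\ t(\alpha)=0\},\qquad W^\Phi=\{w\in W\ |\ w^{-1}\Phi^+\subset R^+\},$$
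and let $\Pi$ be the base of $\Phi^+=\Phi\cap R^+$. For del Pezzo surfaces, part (i) below is in \cite[Section 3]{FM}.

\begin{lemma}\label{cohom}
Let $S=S_t$ with $t\in\calP(k)$.\par
(i) For $\alpha\in R^+$ we have $H^*(S,L_{-\alpha})=0$ and $H^*(S,L_\alpha)\cong H^*(\Sigma,L_\alpha)$. The latter vanishes if $\alpha\notin\Phi$, and has $h^0=h^1=1$ if $\alpha\in\Phi$.\par
(ii) The curves orthogonal to $K$ and $C$ are $(-2)$ curves, and their classes form $\Pi$. Every effective class in $\Lambda$ is a sum of elements of $\Pi$.
\end{lemma}

\Prf. We have $\chi(L_{-\alpha})=0$ and $h^0(L_{-\alpha})=0$. Also $h^2(L_{-\alpha})=0$, because the nef class $H$ above is negative on $K+\alpha$. By Serre duality $H^*(L_\alpha(-\Sigma))=0$, and (i) follows. As in Lemma~\ref{blowdown}, the components of an effective class in $\Lambda$ lie in $\Lambda$ and are $(-2)$ curves. By (i), the classes of these curves belong to $\Phi^+$, and every element of $\Phi^+$ is a sum of them. They are linearly independent because $\Lambda$ is negative definite. This proves (ii). \hf

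The class $M=\Sigma+nC$ is nef and big, and it vanishes exactly on these curves. So a high multiple of $M$ contracts them to rational double points \cite{Artin}, and has no higher cohomology. The contraction $p:S_t\to X_t$ therefore exists in families, commutes with base change, and satisfies $Rp_*\calO=\calO$. Each fiber $X_t$ is an $ADE$ surface with singularities of type $\Phi_t$. By Lemma~\ref{cohom}, its markings are the $\mu w$ with $w\in W^\Phi$.

Let $\calS$ be the stack over $Y$ of flat projective families of $ADE$ surfaces, with an embedding of $\Sigma$ as a family of good curves and a trivialization of $C$ along $0$. Isomorphisms are required to be the identity on $\Sigma$.

\begin{proposition}\label{surfaces}
The stack $\calS$ is algebraic, has affine diagonal, and is smooth over $Y$. The morphism $q:\calP\to\calS$, $t\mapsto X_t$, has the following properties.\par
(i) It is flat, quasi-finite and surjective. Two geometric points have isomorphic images if and only if they are in the same $W$-orbit.\par
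(ii) It is \'etale where $\Phi_t=\emptyset$.\par
(iii) It is ramified where $\Phi_t=\{\pm\alpha_0\}$, with $\alpha_0=l_{n-1}-l_n$.
\end{proposition}

\Prf. The defining conditions are open in flat families. Here one uses that rational double points deform to rational double points, Castelnuovo's criterion, and $H^1(\calO_X)=H^1(C)=0$. The canonical polarization $M$ then gives algebraicity and affineness of the diagonal, by the usual Hilbert scheme argument.

The obstruction to deforming $X$ along with a given deformation of $\Sigma$ lies in $\Ext^2(\Omega_X,\calO(-\Sigma))=H^0(\Omega_X)^*$. Since $X$ is a normal local complete intersection, $\Omega_X$ is torsion free. So $H^0(\Omega_X)\subset H^0(\Omega_S)=0$. The line bundle $C$ deforms because $H^2(\calO_X)=0$. Thus $\calS$ is smooth.

(i) An automorphism of $\bbP^2$ fixing an integral cubic pointwise is trivial. So by Lemma~\ref{blowdown}, a marked surface is uniquely isomorphic to $X_t$ for a unique $t$. The points of the fiber of $q$ over $X$ are therefore the markings of $X$, which form a non-empty finite set. The reflections in $\Phi$ fix $t$, and $W=W(\Phi)W^\Phi$. This gives the assertion on orbits. Over a geometric point of $Y$, the morphism $q$ is a quasi-finite surjection from a smooth irreducible variety to a smooth stack. It is flat by the dimension criterion (``miracle flatness''). Hence $q$ is flat by the fiberwise criterion.

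(ii) Here $X=S$. On a trivial first order deformation of $X$ all line bundles are constant, so $t$ is constant. Moreover $H^0(T_X(-\Sigma))=H^0(\Omega_X)=0$. So the fiber of $q$ has no non-zero tangent vector.

(iii) Near such a point, the family $X_t$ is obtained by replacing the last two blow-ups with the blow-up of the subscheme $x_{n-1}+x_n\subset\Sigma$. Indeed, its ideal is locally $(v,(u-a)(u-b))$. Its blow-up is smooth outside the chart $vw=(u-a)(u-b)$, and $S_t$ resolves the node which appears there when $a=b$. This description is symmetric in $a$ and $b$. So the tangent vector $(a,b)=(\epsilon,-\epsilon)$ gives a trivial deformation of $X_t$. \hf

\section{Tautological bundles over $ADE$ surfaces}

Let $\hG$ be the split reductive group over $\bbZ$ with character lattice $N$, roots $R$, and coroots $\alpha^\vee(\lambda)=-\alpha\cdot\lambda$. In type $E$ it is the group of \cite{FM}. Its derived group is $G$, because $\Lambda$ is primitive in $N$. The cocharacter $\delta$ is central. Let $T$ be the maximal torus and $B=TU$ the Borel subgroup with roots $R^+$. For a closed subset $\Psi\subset R^+$, let $U_\Psi$ be the corresponding subgroup of $U$. We abbreviate $U_{\Phi^+}$ to $U_\Phi$.

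A marking $\mu$ gives a $T$ bundle $\calL$ over $S$ with associated line bundles $L_\lambda$. A $B$ bundle has {\it type} $\mu$ if its $T$ bundle is isomorphic to $\calL$.

\begin{definition}
A $\hG$ bundle $\Xi$ over $X$ is tautological if $p^*\Xi$ has a reduction to $B$ of type $\mu$, for some marking $\mu$.
\end{definition}

A {\it lift} of $\calL$ to $TU_\Psi$ is a $TU_\Psi$ bundle together with an identification of its $T$ bundle with $\calL$. The induction in the next proof is taken from \cite{FM}.

\begin{lemma}\label{lifts}
(i) For any family $S_t$, restriction is an equivalence from the lifts of $\calL$ to $TU_\Psi$ onto the lifts of $\calL|_\Sigma$.\par
(ii) Over $k$, both on $S_t$ and on $\Sigma$, extension of structure group is an equivalence from lifts to $TU_{\Psi\cap\Phi}$ onto lifts to $TU_\Psi$.
\end{lemma}

\Prf. Ordering $\Psi$ by height gives a central series of $U_\Psi$ whose quotients are root groups. At the step corresponding to $\alpha$, the obstruction to lifting lies in $H^2(L_\alpha)$, the lifts form a torsor under $H^1(L_\alpha)$, and their automorphisms are $H^0(L_\alpha)$. In (i) we may assume that the base is affine. Then these groups agree on $S_t$ and on $\Sigma$, by Lemma~\ref{cohom} and base change. In (ii) they vanish at all steps with $\alpha\notin\Phi$. Both claims follow by induction. \hf

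Let $\Bun_B^\delta$ be the stack of $B$ bundles over $\Sigma$ whose $T$ bundle has degree $\delta$.

\begin{proposition}\label{borel}
Restriction is an isomorphism from the stack of pairs $(t,P)$, where $t\in\calP$ and $P$ is a $B$ bundle of type $\mu$ over $S_t$, onto $\Bun_B^\delta$.
\end{proposition}

\Prf. Since $H^1(\calO_S)=0$, a $T$ bundle which is fiberwise isomorphic to $\calL$ is isomorphic to it locally on the base. So, with $T$ in place of $B$, restriction is a morphism of $T$-gerbes over $\calP$, and hence an isomorphism. Now apply Lemma~\ref{lifts} (i). \hf

Over $k$, Lemma~\ref{lifts} (ii) reduces $P$ canonically to $TU_\Phi$. For $\beta\in\Pi$, the quotient $TU_\Phi\to TU_\beta$ gives a class
$$e_\beta(P)\in H^1(S,L_\beta)=H^1(\Sigma,L_\beta)\cong k,$$
well defined up to a non-zero scalar. We call $P$ and $P|_\Sigma$ {\it principal} if all these classes are non-zero. Descent criteria like the following one appear in \cite{FM}\cite{CL}\cite{DH}.

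\begin{lemma}\label{descent}
The bundle $Q=P\times^B\hG$ is pulled back from $X_t$ if and only if $P$ is principal. In a family the principal locus is open, and over it $Q$ descends uniquely to $X_t$.
\end{lemma}

\Prf. Let $E$ be the curve of class $\beta\in\Pi$. For $\alpha\in\Phi^+\setminus\{\beta\}$ we have $\alpha\cdot\beta\geq-1$, so $H^1(E,L_\alpha)=0$. Thus $P|_E$ is induced from $TU_\beta$. Moreover $\calL|_E=\beta^\vee(\calO(-1))$. So $Q|_E$ is induced, through the root homomorphism $SL_2\to\hG$, from an extension of $\calO(1)$ by $\calO(-1)$. Its class is the image of $e_\beta$ under $H^1(S,L_\beta)\to H^1(E,\calO(-2))$. This map is bijective because $H^1(\calO_S)=H^2(\calO_S)=0$. Hence $Q|_E$ is trivial exactly when $e_\beta\neq0$.

Now take a family over a base which we may assume noetherian. Let $x\in X_t$ be a singular point of a fiber on which $P$ is principal. Let $\calO'$ be a complete noetherian local ring, flat over $\calO_{X_t,x}$, with maximal ideal $\mathfrak m=\mathfrak m_x\calO'$ and algebraically closed residue field. The closed fiber $Z$ of $S'=S_t\times_{X_t}\Spec\calO'$ is the fundamental cycle \cite{Artin}.

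The bundle $Q$ is trivial on the tree $Z_{red}$. One passes from $Z_{red}$ to $Z$ by repeatedly adding a curve $E$ which has intersection number $1$ with the preceding cycle. Each such thickening has ideal $\calO_E(-1)$, so the trivialization extends to $Z$. The sheaves $\mathfrak m^j\calO_{S'}/\mathfrak m^{j+1}\calO_{S'}$ are quotients of sums of copies of $\calO_Z$, so they have no $H^1$. The trivialization therefore extends to all orders, and to $S'$ by Grothendieck's existence theorem.

Since $p_*\calO=\calO$, flat descent shows that $\Spec p_*\calO_Q$ is a $\hG$ bundle over $\calO_{X_t,x}$ which pulls back to $Q$. So $Q$ descends over a neighborhood of $x$. These descents are unique and glue, because $\hG$ is affine and $p_*\calO=\calO$. Openness follows since $X_t$ is proper over the base. \hf

\section{Semistable bundles over Weierstrass curves}

Let $\pi:\Bun_B^\delta\to\Bun_{\hG}$ be extension of structure group; this is the elliptic Grothendieck-Springer map \cite{BZN}. Both stacks are smooth over $Y$, of relative dimension $0$ by Riemann-Roch. The morphism $\pi$ is representable and of finite type. Its relative tangent complex is $R\Gamma(\Sigma,P\times^B\widehat{\mathfrak g}/\mathfrak b)$, which is filtered by the $R\Gamma(\Sigma,L_{-\alpha})$ with $\alpha\in R^+$. In particular $\pi$ is \'etale where $\Phi_t=\emptyset$.

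We call a $\hG$ bundle {\it semistable} if it is in the image of $\pi$, and {\it regular} if in addition its automorphism group has dimension $\rho$. Fix a regular dominant weight $\lambda$ and its Weyl module $\mathbb V$, so that $\hG/B\subset\bbP(\mathbb V)$. A reduction of a bundle to $B$ is determined by its highest weight line subbundle. The use of Bruhat cells below is familiar from elliptic Springer theory \cite{BZN}\cite{Fr}.

\begin{lemma}\label{reductions}
Let $P$ be a $B$ bundle of type $\mu$ over $S_t$, with $t\in\calP(k)$. Put $Q=P\times^B\hG$ and $\xi=Q|_\Sigma$.\par
(i) If $P$ is principal, then $Q$ has exactly one reduction $P_w$ of type $\mu w$ for each $w\in W^\Phi$. The map $w\mapsto P_w|_\Sigma$ is a bijection from $W^\Phi$ onto the set of reductions of $\xi$ of degree $\delta$.\par
(ii) If $P$ is not principal, then $\xi$ has infinitely many reductions of degree $\delta$.
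\end{lemma}

\Prf. (i) The flag bundle $Q/B$ is the union of the cells $F_w=P\times^B(BwB/B)$. Suppose that a reduction, with highest weight line $\mathcal M$, lies generically in $F_w$. The Pl\"ucker coordinate of weight $w\lambda$ gives a non-zero map $\mathcal M\to L_{w\lambda}$, which vanishes exactly where the reduction leaves $F_w$. For a reduction of $\xi$ of degree $\delta$, the two line bundles have the same degree. So it lies in one cell over all of $\Sigma$.

The central series of $U$ presents $F_w$ as a tower of torsors under the $L_\alpha$ with $\alpha>0$ and $w^{-1}\alpha<0$. If $w\in W^\Phi$, none of these roots is in $\Phi$. By Lemma~\ref{cohom}, $F_w$ then has exactly one section over $S_t$ and exactly one over $\Sigma$. The former is a reduction $P_w$ of type $\mu w$. If $w\notin W^\Phi$, choose $\beta\in\Pi$ with $w^{-1}\beta<0$. A section of $F_w|_\Sigma$ would reduce $P|_\Sigma$ to $TU_\Psi$, where $\Psi=R^+\cap wR^+$ does not contain $\beta$. Lemma~\ref{lifts} (ii) would then give $e_\beta=0$. This proves the bijection.

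For uniqueness over $S_t$, we may replace $(P,\mu)$ by $(P_w,\mu w)$ and assume $w=1$. If a reduction of type $\mu$ lies generically in $F_v$, then $v\lambda-\lambda\in\Lambda$ is effective. By Lemma~\ref{cohom} it is a sum of positive roots. Since $\lambda$ is regular dominant, $v=1$, and the reduction is $P$.

(ii) Suppose $e_\beta=0$. Let $G_\Phi\subset\hG$ be the reductive subgroup with torus $T$ and roots $\Phi$. Its minimal parabolic subgroup attached to $\beta$ defines a curve $\bbP^1\subset G_\Phi/TU_\Phi\subset\hG/B$, on which $TU_\Phi$ acts through $TU_\beta$. The associated $\bbP^1$ bundle over $\Sigma$ is trivial, since $L_\beta|_\Sigma$ is trivial and $e_\beta=0$. Its constant sections are deformations of $P|_\Sigma$, so they have degree $\delta$. \hf

We need one fact from Lie theory, due to Springer \cite{Springer} and, in bad characteristic, Keny \cite{Keny}: {\it in the Lie algebra of a reductive group over $k$, a sum of non-zero root vectors, one for each simple root, has a centralizer in the group of dimension equal to the rank.}

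\begin{lemma}\label{regular}
For each $t\in\calP(k)$ there is exactly one principal $B$ bundle over $\Sigma$ of class $t$, up to isomorphism. A bundle $P\in\Bun_B^\delta(k)$ is principal if and only if $\pi(P)$ is regular.
\end{lemma}

\Prf. The fiber $\mathcal F_t$ of the smooth morphism $\Bun_B^\delta\to\calP$ has dimension $-\rho$. Trivialize $L_\beta|_\Sigma$ for $\beta\in\Pi$. By Lemma~\ref{lifts}, the groupoid $\mathcal F_t(k)$ becomes that of $TU_\Phi$ bundles with trivial $T$ bundle. Take a Weierstrass equation, and let $z=x/y$ be the parameter at $0$. The polar part $1/z$ spans $H^1(\calO_\Sigma)$. By induction along the central series, every such bundle is obtained by gluing trivial bundles on $\Sigma\setminus0$ and on the formal disc by
$$\gamma=\prod_{\alpha\in\Phi^+}u_\alpha(c_\alpha/z),\qquad c_\alpha\in k,$$
where the $u_\alpha$ parametrize the root groups. Here $e_\beta=c_\beta$. So principal bundles exist, and $\mathcal F_t$ is irreducible. It follows that $\dim\Aut P\geq\rho$ for all $P$. Equality means that the point $P$ is open in $\mathcal F_t$, so it holds for at most one isomorphism class.

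We claim that equality holds for every principal $P$. Let $\Sigma_s$, $s\in\mathbb A^1$, be the Weierstrass curve with coefficients $s^ia_i$. Glue a bundle over this family by
$$\gamma_s=\prod_{\alpha\in\Phi^+}u_\alpha\big(s^{\operatorname{ht}(\alpha)-1}c_\alpha/z\big),$$
with heights taken in $\Phi$. For $s\neq0$, the isomorphism $(x,y)\mapsto(s^2x,s^3y)$ from $\Sigma$ to $\Sigma_s$ turns $c_\alpha/z$ into $c_\alpha/(sz)$. Conjugating by an element of $T$ on which every $\beta\in\Pi$ takes the value $s$, we obtain $\gamma_s$. So the fibers with $s\neq0$ are isomorphic to $(\Sigma,P)$.

For $s=0$ we have $\Sigma_0\setminus0=\Spec k[v^2,v^3]$ with $v=1/z$. Also $\gamma_0\equiv1+ve$ modulo $v^2$, where $e=\sum_{\beta\in\Pi}c_\beta\,du_\beta(1)$. An automorphism is an element $b\in TU_\Phi(k[[z]])$ such that $\gamma_0b\gamma_0^{-1}$ has entries in $k[v^2,v^3]$. Such a $b$ also has entries in $k[v]$, so it is constant, and the condition says that it centralizes $e$. By the theorem of Springer and Keny for $G_\Phi$, these elements form a group of dimension at most $\rho$. Semicontinuity proves the claim.

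So the principal bundles form the unique class with $\dim\Aut P=\rho$. For them, $\Aut P$ has finite index in $\Aut\pi(P)$ by Lemma~\ref{reductions}. For the others, $\dim\Aut\pi(P)\geq\dim\Aut P>\rho$. \hf

\begin{lemma}\label{codim}
The semistable bundles form an open substack $\Bun^{ss}_{\hG}$. In each fiber over $Y$, the non-regular ones have codimension at least $3$, and their preimage in $\Bun_B^\delta$ has codimension at least $2$.
\end{lemma}

\Prf. We may take $Y=Y_0$. For a bundle $\xi$, let $\calV$ be $\xi\times^{\hG}\mathbb V$ twisted by $\calO(-\delta(\lambda)(0))$. Consider the torsion free sheaves $F$ of rank one and degree $0$ with $\operatorname{Hom}(F,\calV)\neq0$. They form a closed subset of the compactified Jacobian, which is proper over $Y$. So the locus $\mathcal U\subset\Bun_{\hG}$ where they are finite in number and all invertible is open. It contains the image of $\pi$, where $\calV$ is filtered by line bundles of degree $0$.

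The image is closed in $\mathcal U$. Indeed, over a discrete valuation ring, saturate the highest weight line of a generic reduction. The limit is a subsheaf $F\subset\calV$ of rank one and degree $0$, so it is invertible. If the inclusion vanished at a point $x$, it would extend to the sheaf $\mathcal Hom(I_x,F)$ of degree $1$. Then every line bundle of degree $0$ would map to $\calV$, which is excluded. So $F$ is a subbundle and the reduction extends. The image is also irreducible, and it has non-empty interior because $\pi$ is \'etale somewhere. It is therefore a connected component of the regular stack $\mathcal U$.

The non-principal locus lies over $\bigcup D_\alpha$ and is nowhere dense in each $\mathcal F_t$. So it has codimension at least $2$. It maps onto the non-regular locus with fibers of positive dimension, by Lemmas~\ref{reductions} and~\ref{regular}. \hf

\section{$G$ bundles over Weierstrass curves and rational surfaces}

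\subsection{}
We first treat $\hG$. The following lemma lets us avoid all infinitesimal computations on singular surfaces in positive characteristic.

\begin{lemma}\label{hartogs}
Let $g:\calX\to\mathcal Y$ be a flat morphism of algebraic stacks which are locally of finite type over $\bbZ$ and have affine diagonals. Suppose that $\calX$ is regular, and that $g$ is a monomorphism on an open substack $\calX^\circ$ whose complement has codimension at least $2$. Then $g$ is an open immersion.
\end{lemma}

\Prf. The diagonal $\Delta:\calX\to\calR=\calX\times_{\mathcal Y}\calX$ is affine. It is an isomorphism over $\calR^\circ=\calX^\circ\times_{\mathcal Y}\calX^\circ$. Both projections $\calR\to\calX$ are flat, so $\calR$ has depth at least $2$ outside $\calR^\circ$. Hence both $\calO_\calR$ and $\Delta_*\calO_\calX$ are the direct images of their restrictions to $\calR^\circ$, and $\Delta$ is an isomorphism. A flat monomorphism locally of finite presentation is an open immersion. \hf

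Let $\mathcal Z$ be the stack of pairs $(X,\Xi)$, with $X\in\calS$ and $\Xi$ any $\hG$ bundle over $X$. It is algebraic, with affine diagonal. Let $\calT\subset\mathcal Z$ be the substack where $\Xi$ is tautological, and let $\tT\subset\Bun_B^\delta$ be the principal locus. By Proposition~\ref{borel} and Lemma~\ref{descent}, $\tT$ classifies triples $(t,\Xi,P)$, where $\Xi$ is a bundle over $X_t$ and $P$ is a reduction of $p^*\Xi$ of type $\mu$.

The morphism $\tT\to\calP\times_\calS\mathcal Z$ is \'etale, since $H^*(S,P\times^B\widehat{\mathfrak g}/\mathfrak b)=0$ by Lemma~\ref{cohom}. By Proposition~\ref{surfaces}, the image $\calT$ of $\tT$ in $\mathcal Z$ is therefore open. Moreover
$$\tilde q:\tT\to\calT$$
is representable, flat, quasi-finite and surjective, and it is \'etale exactly where $q$ is. Lemma~\ref{cohom} also gives $H^2(X,\ad\Xi)=0$. So $\calT\to\calS$ is smooth.

\begin{theorem}\label{hat}
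Restriction $g:\calT\to\Bun_{\hG}$ is an open immersion, with image $\Bun_{\hG}^{reg}$.
\end{theorem}

\Prf. The statement is local on $Y$ and stable under base change, so let $Y=Y_0$. Then $\calT$ is regular. We have $g\tilde q=\pi|_{\tT}$, and the image is $\Bun^{reg}_{\hG}$ by Lemma~\ref{regular}.

First, $g$ is flat. Indeed, $\pi|_{\tT}$ is quasi-finite by Lemma~\ref{reductions}, and its source and target are smooth of the same relative dimension. So it is flat, while $\tilde q$ is faithfully flat.

Secondly, $g$ is fully faithful on $k$-points. Let $\varphi:\Xi|_\Sigma\to\Xi'|_\Sigma$ be an isomorphism, where $\Xi$ and $\Xi'$ are tautological bundles over $X$ and $X'$. Choose a marking $\mu'$ of $X'$ and a reduction $P'$ of type $\mu'$. By Lemma~\ref{reductions}, there is exactly one pair $(\mu,P)$ for $(X,\Xi)$ such that $\varphi$ carries $P|_\Sigma$ to $P'|_\Sigma$. Any isomorphism $(X,\Xi)\to(X',\Xi')$ extending $\varphi$ must then carry $(\mu,P)$ to $(\mu',P')$. By Proposition~\ref{borel} and Lemma~\ref{descent}, exactly one such isomorphism exists.

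Thirdly, $g$ is \'etale at all points of codimension at most one. Where $X$ is smooth, both $\tilde q$ and $\pi$ are \'etale, and so is $g$. Any other point of codimension at most one comes from the generic point of some $D_\alpha$, $\alpha>0$. It therefore has characteristic $0$, and $\Phi=\{\pm\alpha\}$. Choose $w$ with $w^{-1}\alpha=\alpha_0$. Then $w\in W^\Phi$, so our point is the image of a point $\zeta\in\tT$ with $\Phi=\{\pm\alpha_0\}$.

Over $\mathbb Q$ the morphism $g$ is representable, by the second step and the reducedness of algebraic groups. So over $\mathbb Q$ the Jacobian divisors are defined, and
$$\operatorname{Jac}(\pi)=\operatorname{Jac}(\tilde q)+\tilde q^*\operatorname{Jac}(g).$$
The determinant of cohomology of the Poincar\'e bundle vanishes simply at the origin of $\Pic^0\Sigma$. The filtration of the tangent complex of $\pi$ thus gives $\operatorname{Jac}(\pi)=\sum_{\alpha>0}D_\alpha$, pulled back to $\tT$. This divisor has multiplicity one at $\zeta$. By Proposition~\ref{surfaces} (iii), $\operatorname{Jac}(\tilde q)$ passes through $\zeta$. So $\operatorname{Jac}(g)$ does not pass through $\tilde q(\zeta)$, as required.

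On the open substack where $g$ is \'etale, its diagonal is \'etale, and by the second step it is bijective on geometric points. So $g$ is a monomorphism there. Lemma~\ref{hartogs} completes the proof. \hf

\begin{proposition}\label{extension}
The morphism $\Bun_{\hG}^{reg}\cong\calT\to\calS$ extends to $\Bun_{\hG}^{ss}$, compatibly with base change. The composite of this extension with $\pi$ is $(t,P)\mapsto X_t$.
\end{proposition}

\Prf. Work over the smooth stack of all Weierstrass curves. Let $V$ be a smooth affine chart of $\Bun^{ss}_{\hG}$, and let $V^\circ$ be the locus of regular bundles. The spaces $V$, $\Sigma_V$ and $\widetilde V=V\times_{\Bun_{\hG}}\Bun_B^\delta$ are smooth over $\bbZ$. We must extend a family $X\to V^\circ$ to $V$. By Lemma~\ref{codim} and the affineness of the diagonal of $\calS$, an extension is unique up to unique isomorphism. So the extensions over different charts will glue.

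For $i\geq0$ and $j\geq ni$, let $\calE_{i,j}$ be the direct image of $\calO_X(i\Sigma+jC)$ on $V^\circ$. The bundle $\calE_{0,j}$ is the $j^{th}$ symmetric power of the direct image of $C|_\Sigma$, and $H^1(X,jC)=0$ on the fibers. For $1\leq i'\leq i$, the line bundle $\calO(i'\Sigma+jC)|_\Sigma$ has positive degree. So $\calE_{i,j}$ is an iterated extension of $\calE_{0,j}$ and the direct images of these line bundles. Since $\Sigma_V$ is regular, $\calO(\Sigma)|_\Sigma$ and $C|_\Sigma$ extend to it. Hence all the graded pieces extend to vector bundles on $V$.

As $V\setminus V^\circ$ has codimension at least $3$, a vector bundle on $V$ has no $H^1$ on $V^\circ$. The extensions therefore split, and $\calE_{i,j}$ extends to a vector bundle $\overline\calE_{i,j}$ on $V$. The multiplication maps and the restriction maps to $\Sigma$ extend by normality. After pull-back to $\widetilde V$, all these data agree with those of the family $X_t$ outside codimension $2$, and hence everywhere.

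Since $\widetilde V\to V$ is surjective and of finite type, the geometric fibers of the algebra $\bigoplus_i\overline\calE_{i,ni}$ are section rings of surfaces $(X_t,M)$, generated in bounded degree. By Nakayama's lemma the algebra is finitely generated. Its $\operatorname{Proj}$ is a flat family of $ADE$ surfaces which pulls back to $X_t$. The module $\bigoplus_i\overline\calE_{i,ni+1}$ gives $C$, and the restriction maps give the embedding of $\Sigma$. \hf

\subsection{}
We now pass to $G$. The torus $T_0=\hG/G$ has character lattice $\Lambda^\perp=\bbZ K+\bbZ C$. Given a $G$ bundle, extend its structure group to $\hG$ and twist by the central bundle $\delta(\calO((0)))$. This identifies $\Bun_G$ with the fiber of $\Bun_{\hG}\to\Bun_{T_0}$ over the section $Y\to\Bun_{T_0}$ given by the twist. It respects semistability and regularity. The precise definition of the stack in Theorem~\ref{main} is
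$$\calT_G=\calT\times_{\Bun_{T_0}}Y.$$
Likewise $\calS_G\subset\calS$ is the closed substack where the classes of $K_X|_\Sigma$ and $C|_\Sigma$ in $\Pic_{\Sigma/Y}$ are multiples of $(0)$. Its preimage in $\calP$ is
$$\calP_G\cong\operatorname{Hom}(N/\Lambda^\perp,\Pic^0_{\Sigma/Y})=\Lambda\otimes\Pic^0_{\Sigma/Y}.$$

\noindent{\bf Proof of Theorem~\ref{main}}. Part (i) is a base change of Theorem~\ref{hat}.

(ii) The line bundles associated with a tautological bundle by the characters $K$ and $C$ are $K_X$ and $C$, locally on the base. So $\calT_G$ is a $T_0$-torsor over $\calT\times_\calS\calS_G$, and $\calT_G\to\calS_G$ is smooth. By Proposition~\ref{borel} and Lemmas~\ref{descent}--\ref{regular}, a surface over $k$ has exactly one tautological bundle up to isomorphism. The center of $\hG$ maps onto $T_0$. So each geometric fiber of $\calT_G\to\calS_G$ is a smooth stack with one point, that is, a classifying stack. By the fiberwise criterion, the relative diagonal is faithfully flat. Thus we have a gerbe, with flat affine inertia.

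By (i), $\calT_G$ is smooth over $Y$ of relative dimension $0$. So $\calS_G$ is smooth. Its relative dimension is $r$, since $\calP_G\to\calS_G$ is flat, quasi-finite and surjective. Hence the inertia has dimension $r$ as well. At the geometric generic point of $\calS_G$ over $Y_0$ the surface is smooth, and $\Aut\Xi=T$ by Lemmas~\ref{lifts} and~\ref{reductions}. By flatness, the inertia is commutative everywhere.

(iii) Consider the family given by Proposition~\ref{extension}. The classes of $K_X|_\Sigma$ and $C|_\Sigma$ are those associated with the bundle by the characters $K$ and $C$, since in the universal case this holds on a dense open set. So $\Bun_G^{ss}$ maps to $\calS_G$. The singularities of $X_t$ were found in Lemma~\ref{cohom}.

(iv) If $r\geq2$, every root is primitive in the weight lattice. If $r=1$, the root acts on $\calP_G$ as multiplication by $2$. So under our assumption no root vanishes on a whole fiber of $\calP_G$, and $\calP_G^\circ=\{\Phi_t=\emptyset\}$ is the complement of an effective Cartier divisor. By flatness, its preimage $\calR^\circ$ in $\calR=\calP_G\times_{\calS_G}\calP_G$ is schematically dense.

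On $\calR^\circ$ the surface is smooth, and its two markings differ by a locally constant $w\in W$. The two projections to $\calP_G$ differ by the same $w$. So they have the same composite with $\calP_G\to\calP_G/W$ on all of $\calR$. By flat descent we obtain $\calS_G\to\calP_G/W$, which is bijective on geometric points by Proposition~\ref{surfaces}.

Conversely, let $\phi$ be the pull-back to $\calP_G$ of a morphism from $\calS_G$ to a scheme. For each $w$, the corresponding part of $\calR^\circ$ is an \'etale cover of $\calP_G^\circ$. So $\phi w=\phi$ on $\calP_G^\circ$. The two morphisms also agree on all underlying points, so locally they map to the same affine open set. By density they are equal. Thus $\phi$ factors uniquely through $\calP_G/W$. \hf

\begin{remark}\label{discriminant}{\rm
The question on the discriminant in \cite[Section 4]{LZ} has a positive answer in all types, by (iii), if the boundary is defined by the $(-2)$ curves orthogonal to $C$. The open part of \cite{LZ} excludes all $(-2)$ curves, and with that definition the answer is negative. In type $A_{n-1}$ with $n\geq3$, take distinct points $x_i$ on a complex elliptic curve with $\sum x_i=0$ and $x_1+x_2+x_3=0$. No root vanishes, yet $h-l_1-l_2-l_3$ is a $(-2)$ curve. In type $D_n$ the same happens for the curve $l_0-l_1$ at a general point of the divisor $x_0=x_1$, since the half-spin weight $l_0-l_1$ is not proportional to a root.}
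\end{remark}

\begin{example}{\rm
For a nodal or cuspidal curve over $k$, the stack $\Bun_G^{ss}$ is the adjoint quotient $[G/G]$ or $[\mathfrak g/G]$; see \cite{FGL}. So in every characteristic $[G^{reg}/G]$ and $[\mathfrak g^{reg}/G]$ are gerbes over smooth stacks of rational surfaces. These stacks need not be Deligne-Mumford. In characteristic $5$, the surface $y^2=x^3+u^5v$ in $\bbP(1,1,2,3)$ has an $E_8$ point and the good cuspidal curve $v=0$. It corresponds to a regular nilpotent element of $E_8$. The substitutions $u\mapsto u+cv$ with $c^5=0$ are automorphisms which fix the curve. By Theorem~\ref{main}, they come from the scheme-theoretic centralizer of that element.}
\end{example}

\section{Del Pezzo surfaces with arbitrary anti-canonical curves}

In this section the type is $E_n$, and $d=9-n$. By \cite{Demazure}, $h^0(-K_S)=d+1$, the higher cohomology of $-K_S$ vanishes, and $|-K_S|$ has no fixed component.

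\begin{lemma}\label{good}
The good curves are dense in $|-K_X|$. If $X$ is smooth, the remaining curves have codimension at least $2$.
\end{lemma}

\Prf. A general member of $|-K_S|$ contains no $(-2)$ curve, and so is disjoint from all of them. Suppose that a member without $(-2)$ curves is a sum of $m\geq2$ integral curves $\Gamma_i$. Then $h^0(K_S+\Gamma_i)=0$. So $\Gamma_i\cong\bbP^1$ and $\dim|\Gamma_i|=-K_S\cdot\Gamma_i-1$. Such members form a set of dimension at most $d-2$. \hf

\noindent{\bf Proof of Theorem~\ref{anycurve}}. Let $\mathcal D$ be the stack of pairs $(X,\Xi)$ with $\Xi$ tautological. The choice of a good curve, a smooth point on it, and Weierstrass coordinates is a smooth cover of the stack of del Pezzo surfaces, by Lemma~\ref{good}. It turns $\mathcal D$ into the stack $\calT$ over $Y_0$. So $\mathcal D$ is open in the stack of all pairs, it is smooth over $\bbZ$, and the smooth surfaces are dense in it.

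The stack $\calT^+$ of triples is a $\bbP^d$ bundle over $\mathcal D$. By Lemma~\ref{good}, the curve is good outside codimension $2$. Restriction $g$ maps $\calT^+$ to the stack of pairs $(\Sigma,\xi)$ for which the line bundle associated with the character $-K$ is ample. Both stacks have affine diagonal, since their objects are polarized. On the good locus, $g$ is an open immersion by Theorem~\ref{hat}. By Lemma~\ref{hartogs}, it remains to show that $g$ is \'etale everywhere.

Let $\mathcal A$ be the sheaf of invariant differentials on the total space of $\Xi$, so that
$$0\to\Omega_X\to\mathcal A\to(\ad\Xi)^*\to0.$$
As $X$ is a reduced local complete intersection, $\mathcal A$ is the equivariant cotangent complex of this total space, and it is perfect. Given a deformation of $(\Sigma,\xi)$ over a small extension, consider the deformations of $(X,\Xi)$ which contain it. Their automorphisms, isomorphism classes and obstructions are governed by
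$$\Ext^i(\mathcal A,\calO_X(-\Sigma))\cong\Ext^i(\mathcal A,\omega_X)\cong H^{2-i}(X,\mathcal A)^*,\qquad i=0,1,2,$$
respectively \cite[III.2 and VII.2]{Illusie}. These groups do not depend on $\Sigma$.

Now $X$ has a good curve, and for that curve $g$ is \'etale. So the groups with $i=0,1$ vanish. The Euler characteristic of $\mathcal A$ is locally constant on $\mathcal D$. On a smooth surface it equals $\chi(\Omega_X)+\chi((\ad\Xi)^*)=-\rho+\rho=0$. So the group with $i=2$ vanishes too, and $g$ is \'etale for every $\Sigma$. \hf

\begin{remark}{\rm
The proof shows that the Atiyah class induces isomorphisms $H^i(X,(\ad\Xi)^*)\cong H^{i+1}(X,\Omega_X)$ for all $i$, in every characteristic. This explains why the failure of rigidity found in \cite{DH} does no harm here: the pair $(X,\Xi)$ is always rigid relative to its restriction to $\Sigma$.}
\end{remark}

\end{document}
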